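\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zns}{\boldsymbol{\mathcal{Z}}_{\mathrm{ns}}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\coGer}{\mathsf{coGer}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title{Formal weights on Brown's moduli spaces\\ and motivic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

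\begin{document}

\begin{abstract}
We prove that Alm's algebra of formal weights on Brown's moduli spaces is the coordinate ring of the scheme of Drinfel'd associators, and hence the algebra of motivic multiple zeta values. The main step is a presentation of this algebra without Stokes' formula: the cyclic and product map relations of Brown, Carr and Schneps, together with one linear family of Hoffman type, generate all relations. We also show that the algebra of formal weights on the Gerstenhaber cooperad is trivial. The injection from the dual Grothendieck--Teichm\"uller Lie algebra asserted by Alm must therefore be moved to Brown's spaces, where it becomes a bijection.
\end{abstract}

\maketitle

\section*{Introduction}

A multiple zeta value (MZV) of weight \(w\) is a sum
\[
 \zeta(k_1,\dots,k_r)=\sum_{0<n_1<\dots<n_r} n_1^{-k_1}\cdots n_r^{-k_r},\qquad k_1+\dots+k_r=w,\quad k_r\geq 2 .
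\]
It is the integral of a logarithmic form over a real cell of the moduli space \(M_{0,w+3}\). Conversely, Brown \cite{Brown09} showed that all convergent integrals of this kind are rational combinations of MZVs. One would like a list of geometric rules that accounts for the relations between these integrals.

Two lists have been proposed. Brown, Carr and Schneps \cite{BCS} impose dihedral symmetry and the product map relations. They conjecture that the resulting algebra \(\FC\) has the dimensions of the algebra \(\cH\) of motivic MZVs, and verify this up to weight six. Their list omits Stokes' formula, on which Brown's reduction to MZVs depends. Markarian \cite{Markarian} obtained the stuffle relations by adding a further family. He asked for relations that reduce all the integrals to MZVs and imply all known relations among MZVs.

Alm \cite{Alm14} imposes Stokes' formula and product map relations, but no symmetry. His construction is a functor \(\Zns\), which he applies to the cohomology \(A(M_0^\delta)\) of Brown's moduli spaces and to the Gerstenhaber cooperad. His main theorem asserts that
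\[
 \grt_1'\oplus\Q\zeta(2)\longrightarrow Q\Zns(\coGer)\longleftarrow Q\Zns(A(M_0^\delta))
\]
are an injection and a surjection. Here \(Q\) denotes indecomposables and \(\grt_1'\) is the graded dual of the Grothendieck--Teichm\"uller Lie algebra. He conjectures that the formal MZVs in \(\Zns(A(M_0^\delta))\) are the coefficients of an associator, that they generate the algebra, and that all three spaces above are isomorphic. Later he proved \cite{Alm18} that the linearized Stokes relations cut out \(\grt_1\) plus one class of weight two.

In this paper we settle these three conjectures, and we show that Stokes' formula can be dispensed with. Let \(e=(p,q)\) and \(e'=(p',q')\) be two arcs between consecutive marked points, and let \(\omega\) be a convergent form. We call
\[
 \int\omega\,\Bigl(\int_{v\in e}d\log\frac{v-q'}{v-p'}-\int_{v\in e'}d\log\frac{v-q}{v-p}\Bigr)=0
\]
a \emph{Hoffman relation}. For adjacent arcs it compares two ways of multiplying \(\omega\) by the divergent integral \(\zeta(1)\), as Hoffman's relation for MZVs does. Let \(\cP\) be the algebra defined by the cyclic, product map and Hoffman relations. Let \(\cS\) be the algebra defined by the Stokes relations alone, and \(\cD\) the coordinate ring of the scheme of associators. Our main result, Theorem \ref{main}, is that
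\[
 \FC/(\text{Hoffman relations})\;\cong\;\cP\;\cong\;\cS\;\cong\;\Zns(A(M_0^\delta))\;\cong\;\cD .
\]
In particular Alm's first two conjectures hold, and
\[
 Q\Zns(A(M_0^\delta))\cong\grt_1'\oplus\Q\zeta(2).
\]
The Deligne--Drinfel'd conjecture, now proved \cite{OpenAI,Willwacher,Hirose}, identifies \(\cD\) with \(\cH\). So the relations of Brown, Carr and Schneps, with one linear family added, give a presentation of the motivic MZVs. This answers Markarian's question. We do not prove that the added family is redundant, and that is exactly what remains of the dimension conjecture of \cite{BCS}.

The Gerstenhaber cooperad behaves differently. We show in Proposition \ref{ger} that \(\Zns(\coGer)=\Q\). Thus the injection of \cite{Alm14} fails as stated, and so does the part of the third conjecture that concerns \(\coGer\).

The essential new point is the upper bound for \(\cP\). The corresponding bound for \(\cS\) is the theorem of \cite{Alm18}, which we do not use. We show that Brown's algorithm, which integrates one variable at a time, can be carried out without Stokes' formula: each use of the Newton--Leibniz formula in weight at least two follows from lower weights by changing the order of integration. The identities we reach in this way are confluence relations in the sense of Hirose and Sato \cite{HS}, and the passage from them to the pentagon is modelled on Furusho \cite{Furusho22}. The lower bound is a variant of Tamarkin's formality construction \cite{Tamarkin}; compare \cite{Alm18}.

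\section{Preliminary definitions}

\subsection{Integrands}
The letters \(S\) and \(T\) denote finite cyclically ordered sets with at least three elements, pictured as points on the oriented circle \(\mathbb P^1(\mathbb R)\). A \emph{gap} is an arc between consecutive points. Put
\[
 \eta_{pq}(x)=\frac{dx}{x-p}-\frac{dx}{x-q},
\]
and write \(\eta_p=\eta_{p\infty}\) when a point of \(S\) has been placed at \(\infty\).

Let \(X\) be a finite set of variables. A \emph{monomial} is a product \(\prod_{x\in X}\eta_{p(x)}(x)\), where the parent map \(p:X\to X\cup S\setminus\{\infty\}\) has no cycles and so defines a forest. By \cite{Arnold}, the \(\Q\)-span \(W(X/S)\) of the monomials is the space of top-degree logarithmic forms on the fibres of \(M_{0,S\cup X}\to M_{0,S}\). It does not depend on the choice of \(\infty\), and for each \(z\in X\)
\begin{equation}\label{fibration}
 W(X/S)=\bigoplus_{p\in S\setminus\infty}\eta_p(z)\,W(X\setminus z\,/\,S\cup z).
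\end{equation}
We regard these forms as densities, so the differentials \(dx\) commute.

A \emph{cell} is a cyclic order on \(S\cup X\) extending that of \(S\). An \emph{integrand over \(S\)} of weight \(|X|\) is a sum of elements of \(W(X/S)\), each supported on a cell. Variables may be renamed. Integrands can be multiplied, using disjoint variables, and pulled back to larger sets \(S\). If \(f\) is an integrand over \(S\cup z\), then \(\eta_p(z)f\) is one over \(S\).

A \emph{cluster} is a subset \(D\subset S\cup X\) with \(|D|\geq2\) and \(|D\cap S|\leq1\). Choose \(\infty\notin D\), and contract \(D\) by a factor \(\epsilon\) towards one of its points, taken in \(S\) if possible. The limit of an integrand \(f\) as \(\epsilon\to0\) is denoted \(\ell_Df\). It records the residue along the divisor given by \(D\). The operator \(\ell_D\) kills a cell in which \(D\) is not an interval, and a monomial whose forest is disconnected on \(D\).

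\begin{definition}
An integrand \(f\) is \emph{convergent} if \(\ell_Df=0\) for all clusters \(D\). Its integral \(\int f\) is then a function of the points of \(S\). The convergent integrands form an algebra \(F(S)=\bigoplus_wF_w(S)\), graded by weight.
\end{definition}

If \(|S|=3\), the integrands on a cell \(T\) are the top-degree logarithmic forms on \(M_{0,T}\), twisted by the orientation of the real cell. We denote their space by \(W(T)\) and the convergent subspace by \(C(T)\). Neither depends on \(S\subset T\), and \(C(T)\) is the top-degree part of \(A(M^\delta_{0,T})\). It has dimension \(1,0,1\) for \(|T|=3,4,5\). For \(k\in F(\{0,1,\infty\})\) and a cyclically ordered triple \(\theta\) of points, \(k(\theta)\) denotes the copy of \(k\) over \(\theta\).

\begin{lemma}\label{convergence}
Let \(z\) lie in the gap \((a,b)\) of \(S\), and let \(\infty\neq a,b\). A sum \(\sum_p\eta_p(z)f_p\) is convergent if and only if each term is. A term \(\eta_p(z)f\) is convergent if and only if \(f\in F(S\cup z)\) and, in case \(p\in\{a,b\}\), also \(\ell_Df=0\) whenever \(D\cap(S\cup z)=\{p,z\}\).
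\end{lemma}

\begin{proof}
If an interval \(D\) contains \(z\) and exactly one point \(s\in S\), then \(s\in\{a,b\}\), and only \(\eta_s(z)\) survives the limit. The other clusters are clusters over \(S\cup z\). Their limits do not affect the linearly independent forms \(\eta_p(z)\).
\end{proof}

\subsection{Words}
For a word \(u=\alpha_1\cdots\alpha_w\) in the forms \(\eta_{pq}\), let \([a;u;b]\) be the integrand \(\prod\alpha_i(x_i)\) supported on \(a<x_1<\dots<x_w<b\). We abbreviate the letter \(\eta_p\) to \(p\). These integrands multiply by the shuffle product, and
\begin{equation}\label{path}
 [a;u;b]=\sum_{u=u_1u_2}[a;u_1;z]\,[z;u_2;b]\qquad(a<z<b).
\end{equation}
Over a gap \((a,b)\), the integrand is convergent when \(u\) neither begins with \(a\) nor ends with \(b\). The shuffle algebra is a polynomial ring in the letters \(a,b\) over the algebra of convergent words \cite{Reutenauer}. Hence a combination of convergent words that is decomposable in the shuffle algebra is already decomposable among convergent words.

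\begin{lemma}\label{lyndon}
Let \(p\) be a letter. If a homogeneous Lie polynomial of degree at least two involves \(p\), then it contains a word that ends with \(p\) and does not begin with \(p\). Dually, a word of length at least two containing \(p\) is, modulo shuffle products, a combination of its rearrangements with this property.
\end{lemma}

\begin{proof}
Order the letters with \(p\) first. The smallest word in a multihomogeneous Lie polynomial is a Lyndon word \cite{Reutenauer}, so it begins with \(p\) and does not end with \(p\). The reversed word has the same coefficient up to sign.
\end{proof}

\subsection{The Hoffman integrands}
For arcs \(e\) and \(e'=(p',q')\), let \(L(e,e')\) be the integrand \(\eta_{q'p'}(v)\) supported on \(v\in e\). Put
\[
 h(e,e')=L(e,e')-L(e',e).
\]
This is additive in each arc, and different pairs of gaps give linearly independent integrands. If \(e\) and \(e'\) are non-adjacent gaps, both terms converge to the logarithm of the same cross-ratio, so \(\int h(e,e')=0\).

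Now let \(c,a,b\) be consecutive in \(T\), and let \(\omega\in W(T)\). In the product \(\omega\,h((a,b),(c,a))\), call the first of the two points \(a,v\) by the name \(p\) and the second by the name \(p'\). The product becomes
\[
 K_a\omega=\omega|_{a=p}\,\eta_{pc}(p')+\omega|_{a=p'}\,\eta_{p'b}(p),
\]
an integrand on the single cell in which \(a\) is doubled. We picture the points of a cell as the sides of a polygon. The gaps are then its corners, and the boundary divisors are its chords.

\begin{lemma}\label{doubling}
The two terms of \(K_a\omega\) have opposite residues \(\pm\omega\) along the chord that cuts off \(\{p,p'\}\). They have no pole along a chord that separates \(p\) from \(p'\). Their other poles lie over poles of \(\omega\). In particular, if \(\omega\) is convergent, then so is \(\omega\,h(e,e')\) for any two gaps, once the variables are named by position.
\end{lemma}

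\begin{proof}
Only the second statement needs comment. A chord separating \(p\) from \(p'\) has \(p,c\) on one side and \(p',b\) on the other. In each term the new variable is joined only to points of the opposite side, so its own side is disconnected.
\end{proof}

\section{Algebras of formal weights}

\subsection{Two sets of relations}

\begin{definition}
Let \(\cP\) be the commutative \(\Q\)-algebra generated by symbols \(I(\omega)\), linear in \(\omega\in C(T)\), with \(I(1)=1\) for \(|T|=3\). We extend \(I\) additively to sums over cells and impose three families of relations.
\begin{itemize}
\item[-] \emph{Cyclic relations}: \(I\) is invariant under isomorphisms of cyclically ordered sets.
\item[-] \emph{Product map relations}: \(I(\omega\,k(\theta))=I(\omega)I(k)\) for \(k\in F(\{0,1,\infty\})\) and triples \(\theta\) in \(T\).
\item[-] \emph{Hoffman relations}: \(I(\omega\,h(e,e'))=0\) for gaps \(e,e'\) of \(T\).
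\end{itemize}
The algebra \(\FC\) of \cite{BCS} is obtained by omitting the Hoffman relations and imposing invariance under reflections as well.
\end{definition}

\begin{definition}
Let \(\cS\) be generated in the same way, except that each \(T\) carries a root and only root-preserving isomorphisms are allowed. The only further relations are the \emph{Stokes relations}
\[
 \sum_{\text{facets}}(I\otimes I)(\beta|_{\text{facet}})=0,\qquad \beta\in A^{|T|-4}(M^\delta_{0,T}).
\]
Each facet is a product of two cells and has the boundary orientation. The factor without the root is rooted at the node.
\end{definition}

Alm's algebra \(\Zns(A(M_0^\delta))\) is the quotient of \(\cS\) by those product map relations in which \(\theta\) contains the root. Here we read his relations as he uses them: the two injections are jointly surjective, and the signs are given by the orientations of the cells.

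\begin{proposition}\label{stokes}
The relations of \(\cP\) hold in \(\cS\). Hence there is a surjection \(\cP\to\cS=\Zns(A(M_0^\delta))\).
\end{proposition}

\begin{proof}
We use repeatedly that the pullback of a top-degree form vanishes on any facet along which it is regular and whose image has smaller dimension.

Pull back \(\omega\in C(T)\) along the map that forgets a new root placed in a gap \((a,b)\). Only the collisions of the root with \(a\) and with \(b\) contribute. The Stokes relation says that the roots \(a\) and \(b\) give the same symbol. This proves the cyclic relations.

Let \(\theta=(a,b,c)\), and consider \(\beta=\omega\wedge k(s,b,c)\), summed over all cells with the new point \(s\) in the arc \((a,b)\). Let \(T'\) consist of \(s,b,c\) and the variables of \(k\). A contributing chord has at most one point of \(T\) on some side, and likewise for \(T'\). If it is the same side, one point of \(T\) collides with one point of \(T'\). These facets cancel in pairs, except for \(s=a\), which gives \(I(\omega\,k(\theta))\). Otherwise the chord cuts off \(T'\setminus b\) or \(T'\setminus c\). The first set is never an interval. The second is an interval in one cell for each cell of \(k\). It lies at the end \(s\to b\) and gives \(I(\omega)I(k)\) with the opposite sign.

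By additivity, the Hoffman relations need only be proved for adjacent arcs. Normalize them to \(e=(0,1)\) and \(e'=(\infty,0)\), and write \(\omega=k(0,1,\infty)\). On the cells with \(0<s<t<1\) put
\[
 \beta=\frac{dt}{t}\wedge\bigl(k(s,1,\infty)-k(0,1,\infty)\bigr).
\]
A pole of \(dt/t\) lies on a chord separating \(0,s,t\) from \(1,\infty\). The bracket restricts to zero there: its terms agree if the chord cuts off exactly \(\{0,s,t\}\), and both vanish otherwise. So \(\beta\) is regular along such a facet and restricts to zero on it. The other facets cancel as before, except for \(s=0\), where the bracket vanishes, and \(s=t\). The last gives
\[
 I\Bigl(\frac{dt}{t}\,k(t,1,\infty)-\frac{dt}{t}\,k(0,1,\infty)\Bigr)=0 .
\]
The second term is \(\omega\,L(e,e')\). In the first, use the affine coordinate in which \(t\) and \(1\) become \(0\) and \(1\). The old point \(0\) becomes \(v=t/(t-1)\), and the term becomes \(\omega\,L(e',e)\).
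\end{proof}

\subsection{The Gerstenhaber cooperad}
Let \(\coGer(n)\) be the Arnol'd algebra, with generators \(\omega_{ij}\). The algebra \(\Zns(\coGer)\) is generated by symbols \(I(G)\), for forests \(G\) with vertices \(1,\dots,n\) and \(n-2\) edges. Its product map relations apply to all forests, convergent or not.

\begin{proposition}\label{ger}
\(\Zns(\coGer)=\Q\).
\end{proposition}

\begin{proof}
As noted in \cite{Alm14}, the Stokes relations of \(\omega_{12},\omega_{34},\omega_{14}\in\coGer(4)\) kill the three generators with \(n=3\).

Let \(n\geq4\), and let \(v\) be a leaf of \(G\). Deleting \(v\) leaves a forest \(G'\) on \(1,\dots,n-1\). Say that \(v\) was attached to \(i\) and lay to its right; the other case is symmetric. For \(j\geq i\), let \(G_j\) be the forest with this leaf inserted just after \(j\). For \(m>i\), the product of \(G'\) with \(\omega_{13}\in\coGer(3)\), placed on \((i,m,v)\), is \(\sum_{j\geq m}\pm G_j\). Hence \(I(G_j)=0\) for \(j>i\). Finally, \(G_i\) is up to sign the product of \(G'\) with \(\omega_{12}\) placed on \((i,v,i+1)\), or with \(\omega_{23}\) placed on \((1,i,v)\) if \(i=n-1\). So \(I(G)=0\).
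\end{proof}

\begin{remark}
For example, \(\omega_{13}\omega_{24}\) detects \(\zeta(2)\) in \cite{Alm14}, but it is the product of two copies of \(\omega_{13}\), placed on \((1,2,3)\) and \((2,3,4)\). The injectivity proof in \cite{Alm14} treats the factors of a product as cocycles of the untruncated complex, which they need not be.
\end{remark}

\section{Integration without Stokes' formula}

Everything in this section is compatible with reversing the circle, and we use the mirror images of statements freely.

\subsection{Negligible integrands}
We first enlarge the relations to a class that is stable under integration. Proposition \ref{removal} will show that nothing is lost.

Let \(\mathsf K(T)\) be the vector space with the cyclically ordered triples of \(T\) as basis. A division of \(T\) into \(D\) and its complement \emph{collapses} a triple as follows: if one of its points is separated from the other two, that point is replaced by the node. Let \(\mathsf K^D\) be the kernel of this linear map.

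A \emph{decorated integrand} over \(S\) is a sum \(\xi=\sum\omega_\theta\otimes\theta\), where \(\omega_\theta\) is an integrand and \(\theta\) is a triple in \(S\cup X\). We call \(\xi\) \emph{admissible} if \(\sum\ell_D\omega_\theta\otimes\theta\) has coefficients in \(\mathsf K^D\) for every cluster \(D\).

For \(k\in F(\{0,1,\infty\})\), put \(\xi(k)=\sum\omega_\theta\,k(\theta)\). Since \(k\) is convergent, a limit of \(k(\theta)\) vanishes unless all variables of \(k\) stay with the majority of \(\theta\). In that case the limit is \(k\) over the collapsed triple. Thus \(\xi(k)\) and \(\sum\omega_\theta\) are convergent when \(\xi\) is admissible, and \(\int\xi(k)=\int k\cdot\int\sum\omega_\theta\).

\begin{definition}
Let \(N(S)\subset F(S)\) be spanned by the integrands of the following two kinds.
\begin{itemize}
\item[(P)] \(\xi(k)\), with \(\xi\) admissible and \(k\) of positive weight.
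\item[(H)] Sums \(\sum\omega_{ee'}h(e,e')\), over gaps of \(S\cup X\), which are convergent with the variable \(v\) of \(h\) kept distinct from the others.
\end{itemize}
Define \(N'(S)\subset N(S)\) by requiring in addition that \(\xi\) has positive weight in (P).
\end{definition}

Both kinds are preserved by pullback and by multiplication with convergent integrands, so \(N(S)\) is an ideal. The integral of an element of \(N_w(S)\) is a real combination of integrals of lower weight. Indeed, this is clear for (P). In (H) the clusters \(\{a,v\}\) show that adjacent gaps do not occur, so the integral is zero.

\subsection{Integrating one variable}
Let \(z\) lie in the gap \((a,b)\) of \(S\), and let \(\infty\neq a,b\). Let \(\mathfrak m\subset F(S\cup z)\) consist of those \(f\) for which \(\eta_a(z)f\) is convergent. The next lemma uses a version of the forest formula of renormalization theory; see \cite{BD} for a related formula on \(M_{0,n}\).

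\begin{lemma}\label{projection}
There is a linear projection \(R:F(S\cup z)\to\mathfrak m\) such that
\begin{itemize}
\item[(i)] \(\eta_a(z)\,Rf\in N'(S)\) for \(f\in N(S\cup z)\);
\item[(ii)] \(R(g\,[z;a^j;b])=0\) for \(g\in F(S)\) and \(j\geq0\).
\end{itemize}
\end{lemma}

\begin{proof}
Put \(a=0\), and let the symbol \(*\) stand for all of \(S\setminus\{0,\infty\}\). Consider ordered partitions \(\Pi=(B_0,\dots,B_r)\) of \(X\cup\{z,*\}\) in which \(z\) does not come after \(*\). Let \(\ell_\Pi\) multiply the points of \(B_i\) by \(\epsilon^{-i}\) and take the limit \(\epsilon\to0\).

A factor \(\eta_{p(x)}(x)\) is unchanged if \(p(x)\) is \(0\) or lies in the block of \(x\). It becomes \(dx/x\) if \(p(x)\) lies in an earlier block, and zero if it lies in a later one. An inequality between points of different blocks becomes a condition on signs. Hence \(\ell_{\Pi'}\ell_\Pi=\ell_{\Pi\Pi'}\), where \(\Pi\Pi'\) refines each block of \(\Pi\) according to \(\Pi'\). Call \(\Pi\) \emph{proper} if \(z\in B_0\) and \(*\in B_r\). The other partitions kill convergent integrands. Define
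\[
 R=\sum_{\Pi\text{ proper}}(-1)^r\ell_\Pi .
\]
On \(\mathfrak m\) only the term \(r=0\) survives, so \(R\) is the identity there.

Let \(f\) be convergent. The limits along clusters containing \(0\) or \(\infty\), and the additional limits that define \(\mathfrak m\), are the operators \(\ell_{\Pi'}\) with two blocks, \(\Pi'=(Y,Y^c)\). Collect the terms of \(\ell_{\Pi'}Rf\) according to \(\Sigma=\Pi\Pi'\), which we may assume proper. Consider the pairs of consecutive blocks of \(\Sigma\) with the first in \(Y\) and the second in \(Y^c\). These pairs are disjoint. There is at least one, since otherwise \(z\in Y^c\) and \(*\in Y\). The partitions \(\Pi\) with \(\Pi\Pi'=\Sigma\) arise by merging an arbitrary set of these pairs. Their signs sum to zero, so \(\ell_{\Pi'}Rf=0\).

For any other cluster \(D\), the forests of \(\ell_\Pi f\) are disconnected on \(D\) unless \(D\) lies in one block. In that case \(\ell_D\ell_\Pi f=\ell_\Pi\ell_Df=0\). This proves \(Rf\in\mathfrak m\).

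For (i), let \(\Pi\) act on triples. Count \(0\) as lying before all blocks and \(\infty\) as lying after them. Keep the points in the median block, replace an earlier point by \(0\), and replace a later one by \(\infty\). The rule \(\ell_{\Pi'}\ell_\Pi=\ell_{\Pi\Pi'}\) persists, and for two blocks the action is the collapse. So the preceding argument shows that \(\eta_a(z)R\xi\) is admissible when \(\xi\) is. Moreover \(R(\xi(k))=(R\xi)(k)\), because all variables of \(k\) must lie in the median block. This settles (P).

For (H), a limit of \(\omega\,h(e,e')\) is the product of a limit of \(\omega\) with \(h(\bar e,\bar e')\). Here the arcs \(\bar e,\bar e'\) are obtained by sending the blocks before \(v\) to \(0\) and those after \(v\) to \(\infty\). So \(R\) preserves this kind too.

For (ii), the variables of \(g\) must lie in the last block. The form \(\prod dx_i/x_i\) is unchanged by all limits. The surviving partitions delete an arbitrary subset of the inequalities in \(z<x_1<\dots<x_j<b\), all variables remaining positive. The alternating sum is supported on \(z>x_1>\dots>x_j>b\), which is empty.
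\end{proof}

A \emph{normal form} in \(z\) is a sum of products \(g\,[a;u;z]\,[z;a^j;b]\), where \(g\in F(S)\) and \(u\) is a word in \(S\setminus\infty\) that does not begin with \(a\). Normal forms constitute a subalgebra \(E_z\subset F(S\cup z)\).

By \eqref{path} and induction on the length, \(E_z\) contains \([z;u;b]\) when \(u\) is convergent at both \(a\) and \(b\). Taking shuffle polynomials in the letter \(a\), we get all \([z;u;b]\) with \(u\) not ending in \(b\). So \(E_z\) is generated by \(F(S)\) and the convergent integrands \([a;u;z]\) and \([z;u;b]\) whose letters are regular at \(z\). This description is mirror symmetric and does not involve \(\infty\).

\begin{corollary}\label{onevariable}
Suppose that \(f\equiv\sum g\,[a;u;z]\,[z;a^j;b]\) modulo \(N(S\cup z)\), that \(p\neq b\), and that \(\eta_p(z)f\) is convergent. Then
\[
 \eta_p(z)f\equiv\sum g\,[a;u\,p\,a^j;b]\mod N'(S),
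\]
where the terms with empty \(u\) are omitted if \(p=a\).
\end{corollary}

\begin{proof}
If \(p\neq a\), then \(\eta_p(z)N(S\cup z)\subset N'(S)\), as in Lemma \ref{convergence}. If \(p=a\), apply \(R\). It fixes \(f\) and the terms with nonempty \(u\), and it kills the other terms.
\end{proof}

\subsection{Reduction to hyperlogarithms}
We prove the following statements, for all \(S\) and \(y\), by induction on \(w\).
\begin{itemize}
\item[\((A_w)\)] \(F_w(S\cup y)\subset E_y+N(S\cup y)\).
\item[\((B_w)\)] If \(f\in F_w(S)\) and \(\int f=0\), then \(f\in N(S)\).
\end{itemize}
The inductive step rests on a formal Newton--Leibniz formula.

\begin{lemma}\label{newton}
Let \(w\geq2\) and assume \((B_{w-1})\). Let \((a,b)\) be a gap of \(S\), with \(\infty\neq a,b\). Let \(y\) be a neighbour of \(\infty\), either a new point or \(b\). Let \(u=u'p\) be a word of length \(w\) in \(S\setminus\infty\) and one more letter \(t\), such that \(u'\) does not begin with \(a\) and \(p\notin\{b,t\}\). Put \(f_t=[a;u;b]\). Then there are \(g_q\in F_{w-1}(S\cup t)\) such that
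\[
 f_\infty-f_y\equiv\sum_{q\in S\setminus\infty}\eta_q(t)\,g_q\mod N'(S\cup y),\qquad \sum_q\eta_q(t)\int g_q=d_t\int f_t .
\]
In the first sum \(t\) runs from \(y\) to \(\infty\), and the sum is convergent.
\end{lemma}

\begin{proof}
Write \(u'=p_1\cdots p_{w-1}\), \(p_0=a\) and \(p_w=x\). The differential of \(\int[a;u';x]\) is the sum over \(i\) of the integral with \(p_i\) deleted, multiplied by \(d\log(p_{i+1}-p_i)-d\log(p_i-p_{i-1})\). Terms \(d\log0\) are omitted; see \cite{HS}. Thus
\[
 d_t\int[a;u';x]=\sum_{q\in(S\setminus\infty)\cup x}\eta_q(t)\int[a;u'_q;x].
\]
No word in \(u'_q\) begins with \(a\), since deleting \(p_1\) has coefficient zero when \(p_2=a\). Let \(x\) run over \((a,b)\) and \(t\) from \(y\) to \(\infty\), and put
\[
 G=\sum_q\eta_q(t)\,[a;u'_q;x],\qquad\Omega=\eta_p(x)\,G .
\]

We check that \(\Omega\) is convergent. A cluster consisting of variables in \((a,b)\) contains no edge. If it contains \(b\) and \(x\), the parent of \(x\) lies outside it. If it contains \(a\) and \(w\geq3\), the parent of the first variable lies outside it. For \(w=2\), the form \(G\) is zero or \(\eta_x(t)-\eta_a(t)\), which vanishes at \(x=a\). There remain \(\{t,y\}\) and \(\{t,\infty\}\). The function \(\int[a;u';x]\) is holomorphic in \(t\) at these two points. So the residue of \(G\) is a combination of iterated integrands with integral zero. It vanishes because hyperlogarithms are linearly independent.

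Regard \(G\) as an integrand of weight \(w-1\) over \(S\cup y\cup x\). It has the same integral as
\[
 [a;u';x]_{t=\infty}-[a;u';x]_{t=y}.
\]
By \((B_{w-1})\) the two are congruent modulo \(N\). Corollary \ref{onevariable}, applied to their difference, gives \(\Omega\equiv f_\infty-f_y\).

Now expand the same \(\Omega\) by \eqref{fibration} with respect to \(t\). This gives \(\sum\eta_q(t)g_q\). Neither the form nor the range of the other variables involves a new point \(y\), so \(q\in S\) and \(g_q\in F(S\cup t)\). The last formula follows by differentiating under the integral sign.
\end{proof}

\begin{proposition}\label{reduction}
The statements \((A_w)\) and \((B_w)\) hold for all \(w\).
\end{proposition}

\begin{proof}
Assume \((A)\) in weights at most \(w\). For \(|S|=3\), everything of positive weight lies in \(N(S)\). Adding one point at a time, we see that in these weights \(F(S)/N(S)\) is spanned by products of factors \([a;u;y][y;a^j;b]\), one for each added point. Their integrals are linearly independent over \(\mathbb R\). Integrals of elements of \(N_w\) are combinations of integrals of lower weight, so \((B_w)\) follows.

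The space \(F_1(S\cup y)\) is spanned by the \(L(e,e')\) with \(e,e'\) non-adjacent. Modulo \(h(e,e')\) we may assume that \(y\) is not an endpoint of \(e'\). Then \(L(e,e')\in E_y\). This is \((A_1)\).

Let \(w\geq2\). By induction, \(E_y+N\) contains all decomposable elements. By Lemma \ref{convergence}, \((A_{w-1})\) and Corollary \ref{onevariable}, it suffices to treat a convergent \(f=[a;u;b]\), where \((a,b)\) is a gap of \(S\cup y\).

First let \(y\neq a,b\). Place at \(\infty\) a neighbour of \(y\) different from \(a\) and \(b\). If \(u=y^w\), then \(f\) is decomposable. Otherwise choose a letter \(p\neq y\) of \(u\), taking \(p=a\) if possible. If \(u\) contains \(b\) but not \(a\), pass to the mirror image first. By Lemma \ref{lyndon} we may assume that \(u\) ends with \(p\) and does not begin with \(a\). Lemma \ref{newton} then gives
\[
 f\equiv f_\infty-\sum\eta_q(t)g_q,\qquad f_\infty\in F(S).
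\]
Put the \(g_q\) in normal form over \(S\cup t\), based at the end \(\infty\) of the gap, and split the iterated integrands at \(y\) by \eqref{path}. The result is a normal form over \(S\cup y\cup t\). Its coefficients lie in \(E_y\), and its letters are regular at \(y\), as are the \(\eta_q\). By Corollary \ref{onevariable}, \(f\in E_y+N\).

Now let \(y\) be \(a\) or \(b\). Choose \(y'\in S\) not adjacent to \(y\), and apply the first case to \(y'\). Modulo \(N\) and decomposables, \(f\) becomes a sum of terms of two types. Iterated integrands over the gaps next to \(y'\) are covered by the first case for \(y\). Integrands over \((S\cup y)\setminus y'\) lie in \(N\) if \(|S|=3\), and in \(E_y+N\) otherwise, by induction on \(|S|\).
\end{proof}

\subsection{Return to the convergent relations}

\begin{proposition}\label{removal}
For \(w\geq3\), every element of \(N'_w(\{0,1,\infty\})\) is zero in \(Q\cP\).
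\end{proposition}

\begin{proof}
We treat both kinds together. Let \(\mathsf H(T)\) be spanned by the \(h(e,e')\) for non-adjacent gaps, that is, by the chords of the polygon \(T\). Degenerate along a chord \(D\), with \(v\) in one half of the polygon. Then \(h(e,e')\) tends to the integrand of the same name on that half if both corners belong to it, and to zero otherwise. Let \(\mathsf H^D\) be spanned by the chords crossing \(D\). We see that the integrands (H) are the elements of \(W(T)\otimes\mathsf H(T)\) whose residue along each \(D\) has coefficients in \(\mathsf H^D\). We call these admissible too.

Let \(\mathsf L\) be \(\mathsf K\) or \(\mathsf H\), and let \(\xi\in W(T)\otimes\mathsf L(T)\) be admissible, with \(|T|\geq4\). Write \(\bar\xi\) for the associated convergent integrand; in the case of \(\mathsf K\) we fix \(k\). Let \(r\) be the largest number of chords in a dissection along which \(\xi\) has a nonzero iterated residue. We argue by induction on \(r\). If \(r=0\), the coefficients of \(\xi\) are convergent, and the relations of \(\cP\) apply directly.

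Let \(r\geq1\), and let \(\tau\) be a dissection with \(r\) chords, into polygons \(V\). The residue of \(\xi\) along \(\tau\) lies in
\[
 \bigotimes_VC(V)\otimes\mathsf L^\tau,\qquad \mathsf L^\tau=\bigcap_{D\in\tau}\mathsf L^D .
\]
It suffices to realize each tensor \(\bigotimes\rho_V\otimes\mu\) from a spanning set as the only nonzero \(r\)-fold residue of an admissible \(\xi'\) with \(\bar\xi'=0\) in \(Q\cP\).

\emph{The space \(\mathsf L^\tau\).} The space \(\mathsf H^\tau\) is spanned by the chords that cross all chords of \(\tau\). If there is one, the polygons of \(\tau\) form a chain, and the chord joins free corners of the two end polygons.

A triple determines a central polygon and three of its sides, namely those that lead to the three points. Accordingly \(\mathsf K(T)\) is a direct sum of spaces \(\Q[B_1]\otimes\Q[B_2]\otimes\Q[B_3]\), where \(B_i\) is the set of points reached through the \(i\)th side. The collapses respect this decomposition. A chord in the \(i\)th branch identifies the points of \(B_i\) beyond it, and any other chord acts injectively. So a summand meets \(\mathsf K^\tau\) only if \(\tau\) consists of the central polygon and three chains, possibly empty, attached to the three sides. The intersection is then spanned by the tensors \(\mu=\mu_1\otimes\mu_2\otimes\mu_3\). Here \(\mu_i\) is the point itself for an empty chain, and otherwise a difference of two points in the end polygon.

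\emph{Triangulations.} Suppose that all \(V\) are triangles. We build \(\xi'\) by adding one end triangle at a time. For \(\mathsf K\), start with \(1\otimes\theta\) on the central triangle. For \(\mathsf H\), start on a quadrilateral, with a form that has a pole along just one diagonal, tensored with the other diagonal.

Given \(\xi''\) at some stage, attach a triangle to the side \(a\) by forming \(K_a\xi''\). The substitutions \(a=p\) and \(a=p'\) are made in the coefficients as well. The residue along \(\{p,p'\}\) is \(\xi''|_{a=p}-\xi''|_{a=p'}\), and it collapses to zero. By Lemma \ref{doubling}, \(K_a\xi''\) is admissible, and its only maximal residue is along the enlarged triangulation. In that residue the factor \(\mu_i\) has become \(\pm(p-p')\), or the chord has moved its end to the corner \((p,p')\), as required. Moreover
\[
 \overline{K_a\xi''}=\bar\xi''\,h((a,b),(c,a)),
\]
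where \(c,b\) are the neighbours of \(a\). This vanishes by the Hoffman relations. At least one such step is made: for \(\mathsf K\) because \(r\geq1\), and for \(\mathsf H\) because \(r=w-1\geq2\).

\emph{Other dissections.} In each polygon \(V\) select three sides. Include all its chords and all its points that occur in \(\mu\); the description of \(\mathsf L^\tau\) shows that this is possible. The selected points form a set \(T_0\), on which \(\tau\) induces a triangulation. Let \(\xi_0\) be the element just constructed for this triangulation and \(\mu\). For each \(V\) choose a triple \(\theta_V\) in \(T_0\) with centre \(V\). Regard \(\rho_V\) as an integrand over the three selected sides, and put
\[
 \xi'=\xi_0\prod_V\rho_V(\theta_V).
\]
This is a sum over cells, all isomorphic to \(T\). Since the \(\rho_V\) are convergent, a chord carrying a pole of \(\xi'\) restricts to a chord of \(T_0\), and it has the variables of each \(\rho_V\) on the side of \(V\). Hence \(\xi'\) is admissible. The only cell in which \(r\) compatible chords carry a nonzero iterated residue is \(T\), dissected by \(\tau\), and the residue there is \(\pm\bigotimes\rho_V\otimes\mu\). Finally, \(\bar\xi_0\) is convergent of positive weight, and some \(\rho_V\) has positive weight. So \(\bar\xi'\) is decomposable by the product map relations.
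\end{proof}

\section{Associators and formal weights}

\subsection{Results from the literature}
Let \(\mathfrak t_n\) be the Lie algebra of infinitesimal braids, with generators \(t_{ij}\). We use the notation \(\Phi^{1,23,4}=\Phi(t_{12}+t_{13},t_{24}+t_{34})\), and so on. An \emph{associator} will mean a group-like series \(\Phi(A,B)\) without linear terms such that
\[
 \Phi^{12,3,4}\,\Phi^{1,2,34}=\Phi^{1,2,3}\,\Phi^{1,23,4}\,\Phi^{2,3,4}.
\]
We compose paths from left to right, so all words are reversed compared with \cite{Drinfeld}. The coordinate ring \(\cD\) of the scheme of associators is graded. It is generated by the coefficients of the words that begin with \(B\) and end with \(A\).

\begin{theorem}\label{literature}
\begin{itemize}
\item[(i)] \cite{Furusho10} A homogeneous Lie polynomial \(\psi(A,B)\) of degree at least three lies in \(\grt_1\) if it satisfies the linearized pentagon equation.
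\item[(ii)] \cite{Drinfeld} There is a rational associator \(\sum_j\Phi_{2j}\) with terms of even degree only and \(\Phi_2\neq0\). The graded prounipotent group \(GRT_1\) acts on associators, and the orbit map of the trivial associator has the inclusion of \(\grt_1\) as its differential.
\item[(iii)] \cite{Brown12,OpenAI,Willwacher,Hirose} The motivic associator defines an isomorphism \(\cD\to\cH\). The motivic MZVs with all \(k_i\in\{2,3\}\) form a basis of \(\cH\).
\end{itemize}
\end{theorem}

Letting \(GRT_1\) act on the associators \(\sum s^j\Phi_{2j}\) gives a graded morphism
\begin{equation}\label{polynomial}
 \cD\longrightarrow\Q[s]\otimes\mathcal O(GRT_1).
\end{equation}
The target is a polynomial algebra with indecomposables \(\Q s\oplus\grt_1'\). The morphism is surjective on indecomposables by (ii), and hence surjective.

\subsection{The upper bound}

\begin{proposition}\label{upper}
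The algebra \(\cP\) is generated by the formal MZVs \(I([0;u;1])\). For \(w\geq3\), the dual of \((Q\cP)_w\) embeds in the weight \(w\) part of \(\grt_1\).
\end{proposition}

\begin{proof}
Let \(S=\{0,1,\infty\}\). By Proposition \ref{reduction}, the integral of \(g\in F_m(S\cup z)\) is a real combination of hyperlogarithms in \(z\) of length at most \(m\). Let \(\sigma(g)\) be the combination of words that records the terms of length \(m\). It is independent of the base point and vanishes on \(N\).

Let \(\lambda\) be a linear form on \((Q\cP)_w\), with \(w\geq3\). For a gap \(e=(a,b)\) of \(S\), the map \(u\mapsto\lambda([a;u;b])\) kills shuffle products of convergent words. So it is the pairing with a Lie polynomial \(\psi_e(A,B)\), where \(A\) and \(B\) are dual to \(dz/z\) and \(dz/(z-1)\). We claim that, for \(z\in e\) and any convergent sum,
\begin{equation}\label{symbol}
 \lambda\Bigl(\sum\eta_q(z)g_q\Bigr)=\Bigl\langle\psi_e,\sum\sigma(g_q)\,\eta_q\Bigr\rangle .
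\end{equation}
By Corollary \ref{onevariable} and Proposition \ref{removal}, it suffices to check this for \(\eta(z)[a;u;z][z;v;b]\). The terms omitted in the corollary give powers of a single letter, which pair to zero with \(\psi_e\). What remains is the standard congruence \(u\,\eta\,v\equiv(u\sha\tilde v)\,\eta\) modulo shuffle products, where \(\tilde v\) is the antipode of \(v\).

Put \(\psi=\psi_{(0,1)}\) and \(\chi=\psi_{(1,\infty)}\). In any cell we may call three consecutive points \(1,\infty,0\). Then \eqref{symbol} shows that \(\psi\) determines \(\lambda\). This proves the first assertion, weight two being spanned by the formal \(\zeta(2)\). It remains to prove the pentagon equation for \(\psi\).

Number the points \(0,x,1,t\) as \(1,2,3,4\). The elements \(t_{12},t_{23},t_{24}\) freely generate the kernel \(\mathfrak f\subset\mathfrak t_4\) of the map that deletes the strand \(2\). We take them dual to the letters \(0,1,t\). The shuffle-regularized generating series \(\mathbb L(t)\) of the functions \(\int[0;u;1]\) is the transport of the flat connection \(\sum t_{ij}\,d\log(z_i-z_j)\) from \(x=0\) to \(x=1\). Therefore \(d\mathbb L=\mathbb L\,\Theta_1-\Theta_0\,\mathbb L\), where
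\[
 \Theta_0=(t_{14}+t_{24})\frac{dt}{t}+t_{34}\frac{dt}{t-1},\qquad
 \Theta_1=t_{14}\frac{dt}{t}+(t_{24}+t_{34})\frac{dt}{t-1}.
\]
So \(\mathbb L\) agrees in top length with \(G_0^{-1}G_1\), where \(G_i\) is the series of iterated integrals of \(\Theta_i\). Since \(\chi\) kills products,
\[
 \langle\chi,\sigma(\mathbb L)\rangle=\chi(t_{14},t_{24}+t_{34})-\chi(t_{14}+t_{24},t_{34}).
\]

Let \(u\) be a word in \(0,1,t\) that ends with \(0\) and does not begin with \(0\). Apply Lemma \ref{newton} with \(y=b=1\), then Proposition \ref{removal} and \eqref{symbol}. We find that \(u\) has coefficient zero in
\[
 \varepsilon=\psi(t_{12},t_{23})-\psi(t_{12},t_{23}+t_{24})-\chi(t_{14},t_{24}+t_{34})+\chi(t_{14}+t_{24},t_{34})\in\mathfrak f .
\]
By Lemma \ref{lyndon}, \(\varepsilon\) does not involve \(t_{12}\). It is therefore unchanged by deleting the strand \(1\), which gives \(\varepsilon=\chi(t_{24},t_{34})\). Put \(\varphi(A,B)=-\chi(-A-B,B)\). As \(t_{12}+t_{13}+t_{23}\) is central in \(\mathfrak t_3\), our identity reads
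\[
 \psi^{1,2,3}+\varphi^{1,23,4}+\varphi^{2,3,4}=\varphi^{12,3,4}+\psi^{1,2,34}.
\]
Deleting the strand \(3\) gives \(\varphi=\psi\). So \(\psi\) satisfies the linearized pentagon equation, and \(\psi\in\grt_1\) by Theorem \ref{literature}(i).
\end{proof}

\subsection{Integration by means of an associator}

\begin{proposition}\label{lower}
There is a morphism \(\cS\to\cD\) that sends \(I([0;u;1])\) to the coefficient of \(u\) in the universal associator \(\Phi\). In particular it is surjective.
\end{proposition}

\begin{proof}
Let \(U_n\) be the enveloping algebra of \(\mathfrak t_n\), and \(U_n'\) its graded dual with coefficients in \(\cD\). By Mac Lane's coherence theorem, \(\Phi\) defines an element \(\Phi_{PP'}\) of the completion of \(U_n\otimes\cD\) for any two bracketings \(P,P'\) of \(1\cdots n\). These elements satisfy \(\Phi_{PP'}\Phi_{P'P''}=\Phi_{PP''}\) and \(\Phi_{(12)3,\,1(23)}=\Phi^{1,2,3}\). They are compatible with operadic composition and with deletion of strands.

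Let \(O(n)\cong U_n'\) consist of the families \(\phi_P\in U_n'\) with \(\phi_{P'}(x)=\phi_P(\Phi_{PP'}x)\). Put
\[
 \mathsf B(n)=O(n)\otimes\coGer(n),\qquad d(\phi\otimes\omega)=\sum_{i<j}\phi(\,\cdot\,t_{ij})\otimes\omega_{ij}\,\omega .
\]
Restriction to composite bracketings, together with the maps \(U_n\otimes U_m\to U_{n+m-1}\), makes \(\mathsf B\) a nonsymmetric dg cooperad. The counits embed \(A(M_0^\delta)\subset\coGer\) in \(\mathsf B\). The complex \(\mathsf B(n)\) is the Koszul complex of the Arnol'd algebra, so its cohomology is \(\cD\), in degree zero \cite{Kohno}.

We define \(\cD\)-linear maps \(I:\mathsf B(n)^{n-2}\to\cD\), extended by zero to other degrees. For \(n=2\), put \(I(\phi)=\phi(1)\). For \(n\geq3\), we require
\[
 I(d\beta)=\sum_{\text{facets}}(I\otimes I)(\beta|_{\text{facet}}),
\]
where restriction to a facet means the corresponding cocomposition. The right side vanishes on closed \(\beta\). For \(n=3\) this is because \(\beta\) is constant. For \(n\geq4\), \(\beta\) is exact, and by induction each face of codimension two occurs twice with opposite signs. So the formula defines \(I\) on the exact elements, and we extend it by zero on a complement. On \(A(M_0^\delta)\) it satisfies the Stokes relations.

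For a word \(u\), define \(\phi_u\in O(3)\) as follows. Its component at \((12)3\) takes the coefficient of \(u\) after the substitution \((t_{12},t_{23},t_{13})\mapsto(A,B,-A-B)\). Put \(\alpha_A=\omega_{12}-\omega_{13}\) and \(\alpha_B=\omega_{23}-\omega_{13}\). Then \(d\phi_{uC}=\phi_u\alpha_C\) for each letter \(C\). Write \(\phi_u(x_i)\) and \(\alpha_C(x_i)\) for the pullbacks along \((0,x_i,1)\). We claim that
\[
 I\bigl(\phi_u(x_1)\,\alpha_{C_1}(x_1)\cdots\alpha_{C_m}(x_m)\bigr)
\]
is the coefficient of \(uC_1\cdots C_m\) in \(\Phi\), provided this word begins with \(B\) and ends with \(A\). For empty \(u\) this is the assertion of the proposition.

For \(m=1\) the claim is the defining formula for \(n=3\). For \(m\geq2\), use the primitive \(\phi_{uC_1}(x_1)\alpha_{C_2}(x_2)\cdots\alpha_{C_m}(x_m)\). Its first factor vanishes on facets where \(x_1\) meets \(0\), and its last factor vanishes where \(x_m\) meets \(1\). When only variables \(x_i\) collide, the restriction has degree zero on the inner factor, so only two may collide. Since \(\alpha_C\alpha_{C'}=0\) in one variable, only the facet \(x_1=x_2\) remains. It gives the same expression with \(m-1\) variables.
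\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
The morphisms
\[
 \cP\longrightarrow\cS=\Zns(A(M_0^\delta))\longrightarrow\cD
\]
are isomorphisms of graded algebras. They send the formal MZVs to the coefficients of the universal associator. The algebra is a polynomial algebra with indecomposables \(\grt_1'\oplus\Q\zeta(2)\). Its symbols are invariant under reflections, so it is also the quotient of \(\FC\) by the Hoffman relations.
\end{theorem}

\begin{proof}
Propositions \ref{stokes} and \ref{lower}, followed by \eqref{polynomial}, give a chain of surjections from \(\cP\) onto a polynomial algebra. They are graded, because the formal MZVs generate \(\cP\). By Proposition \ref{upper}, in each weight \(Q\cP\) is no larger than the space of indecomposables of that polynomial algebra. So the composite is an isomorphism, and hence so is each surjection.

Reflection preserves the relations of \(\cP\) and so defines an involution of it. On the dual of \(Q\cP\) it acts by \(\psi(A,B)\mapsto-\psi(B,A)\). This is the identity on \(\grt_1\oplus\Q[A,B]\). The involution is therefore unipotent in each weight, and hence trivial.
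\end{proof}

Theorem \ref{literature}(iii), which has not been used so far, now gives the following.

\begin{corollary}
The cyclic, product map and Hoffman relations present the algebra \(\cH\) of motivic MZVs, and so do the Stokes relations. Modulo either set, each convergent top-degree logarithmic form on \(M_{0,w+3}\) is a unique rational combination of formal MZVs of weight \(w\) with all \(k_i\in\{2,3\}\). The dimensions \(d_w\) satisfy \(\sum d_wx^w=1/(1-x^2-x^3)\).
\end{corollary}

Thus the conjecture of \cite{BCS} that \(\dim\FC_w=d_w\) is equivalent to the following statement. It holds in weights at most six by the computations of \cite{BCS}, and we leave it open in general.

\begin{conjecture}
The Hoffman relations follow from the dihedral and product map relations.
\end{conjecture}

\end{document}
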